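\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}\quad}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\powp}{\mathcal{P}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{A Short Proof of the Price of Oblivious Wireless Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Halld\'orsson, Holzer, Mitra and
Wattenhofer that oblivious power approximates wireless capacity in the SINR
model within a factor of $\BO(\log\log\Delta)$. It holds in every metric space
and for every path-loss exponent.

The bound on inductive independence from which they derive this theorem is false
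in the generality stated. We prove it as stated in fading metrics. In arbitrary
metrics we prove it after deleting an arbitrarily small constant fraction of the
links, and show that this deletion is necessary. We also give a direct proof of
their constant bound on inductive independence under a fixed oblivious
assignment.
\end{abstract}

\maketitle

\section{Introduction}

A wireless sender that raises its power is heard better by its own receiver and
disturbs all the others more. The best choice of powers therefore depends on the
whole network. It is far more convenient to use an \emph{oblivious} rule, under
which each sender looks only at the length of its own link.

How much capacity does this convenience cost? Halld\'orsson, Holzer, Mitra and
Wattenhofer \cite{HHMW} consider the assignments $\powp$, $0<p<1$, that give a
link of length $\ell$ power proportional to $\ell^{p\alpha}$, where $\alpha$ is
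the path-loss exponent. Their answer is a factor of $\BO(\log\log\Delta)$, where
$\Delta$ is the ratio of the longest link length to the shortest. They obtain it
from a structural statement: a link exchanges $\BO(\log\log\Delta)$ interference,
measured under $\powp$, with any set of longer links that is feasible under some
choice of powers. The purpose of this paper is to prove these results more simply.

\subsection{Our Contributions}

Our proof has two steps. First, we take the geometric mean of the relative
interferences that two links cause each other. The unknown powers cancel, and
averaging shows that most of a feasible set is geometrically \emph{sparse}.
Second, we observe that for a link of length $1$, a single use of sparsity handles
all links with lengths between $m$ and $m^{1/q}$, where $q=\max(p,1-p)$. Only
$\BO(\log\log\Delta)$ such ranges are needed to cover all lengths.

These two steps replace the coloring lemma of \cite{HHMW}, its counting lemma for
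long links, its two geometric propositions, its lemma on a single length class,
and its three-way partition of the links. We use no earlier result as a black box.

One point must be made plainly. The structural statement is claimed in
\cite{HHMW} for all metrics and all $\alpha>0$. \emph{In that generality it is
false} (Proposition~\ref{prop:counter}), so we prove a corrected version
(Theorem~\ref{thm:main}). The statement holds unchanged in fading metrics, such as
the plane with $\alpha>2$. In every metric it holds for a $(1-\eps)$-fraction of
the feasible set, for any fixed $\eps>0$, and one cannot take $\eps=o(1)$. The
corrected version yields the capacity theorem at full strength
(Theorem~\ref{thm:capacity}).

The second structural theorem of \cite{HHMW} improves the bound to a constant when
the set is feasible under $\powp$ itself. We prove it as stated
(Theorem~\ref{thm:fixed}), with a direct summation in place of the original
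argument by contradiction.

\subsection{Related Work}

Fangh\"anel et al.\ \cite{FKRV} showed that oblivious power can lose a factor of
$\Omega(n)$ on $n$ links. Halld\'orsson \cite{H12} expressed the loss as
$\Omega(\log\log\Delta)$ and gave an $\BO(\log n\cdot\log\log\Delta)$ upper bound.
The doubly exponential length scales come from his paper, as does the pairwise,
power-free quantity that we call $g$. Halld\'orsson and Mitra \cite{HM11} improved
the upper bound to $\BO(\log n+\log\log\Delta)$. For links of nearly equal length
they eliminate the powers by using the approximate symmetry of the interference
matrix, which is the closest precedent for our inequality~\eqref{eq:avg}. Later,
Halld\'orsson and Tonoyan \cite{HT15,HT18} used conflict graphs to extend the
$\BO(\log\log\Delta)$ factor to scheduling and weighted capacity, in fading
metrics and for a restricted range of $p$.

The sparsity condition is Kesselheim's. He proved it for feasible sets in fading
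metrics \cite{K11}. He then proved it for a constant fraction of a feasible set in
any metric \cite{K12}, through successive thinnings that involve strengthening the
signals and reversing the links. Lemma~\ref{lem:sparse} is a shorter proof of these
two facts, and its packing step is the standard one. Discarding heavily loaded links
and then comparing with a nearest link is a device from \cite{HM11a}.
Lemma~\ref{lem:in} is essentially Lemma~7 of Kesselheim and V\"ocking \cite{KV10},
which we reprove.

The phenomenon behind our counterexample is also known. Kesselheim \cite{K11}
remarks that sparsity can fail by a logarithmic factor in general metrics, and
\cite{HM11} gives a feasible set of equal-length links that needs $\Omega(\log n)$
slots under oblivious power. Our comments on \cite{HHMW} concern its arXiv text.
We have not seen the text of the journal version \cite{HHMW17}, which may differ.

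\subsection{Outline of the Paper}

Section~\ref{sec:model} fixes notation and Section~\ref{sec:structural} states the
structural results. The capacity theorem is deduced from them in
Section~\ref{sec:applications}. They are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:further} comments on the remaining applications.

\section{Model and Definitions}
\label{sec:model}

Let $L$ be a finite set of links. A link $v$ has a sender $s_v$ and a receiver
$r_v$ in a metric space with distance $d$, and has length $\ell_v=d(s_v,r_v)>0$.
Put $d_{vw}=d(s_v,r_w)$ and $\Delta=\max_{v,w\in L}\ell_w/\ell_v$. The distance
from a point $o$ to a link $w$ is $d(o,w)=\min(d(o,s_w),d(o,r_w))$.

Fix $\alpha>0$, a threshold $\beta>0$ and a noise level $N\ge0$. Given an
assignment $\calQ$ of positive powers $Q_v$, a set $S\subseteq L$ is
\emph{$\calQ$-feasible} if
\begin{equation}
\label{eq:sinr}
 \frac{Q_u}{\ell_u^\alpha}\ \ge\
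 \beta\Bigl(N+\sum_{w\in S\setminus\{u\}}\frac{Q_w}{d_{wu}^\alpha}\Bigr)
 \qquad\text{for all } u\in S.
\end{equation}
It is \emph{feasible} if it is $\calQ$-feasible for some $\calQ$. Dropping the
noise from \eqref{eq:sinr} gives
\begin{equation}
\label{eq:feas}
 \sum_{w\in S\setminus\{u\}}\frac{Q_w}{Q_u}
 \Bigl(\frac{\ell_u}{d_{wu}}\Bigr)^{\alpha}\le\frac1\beta
 \qquad\text{for all } u\in S.
\end{equation}
The problem \textsf{PC-Capacity} asks for a largest feasible subset of $L$.
Constants in $\BO(\cdot)$ and $\Omega(\cdot)$ may depend on $\alpha$, $\beta$ and
$p$, and $\log\log\Delta$ is read as $1$ when $\Delta<4$.

\header{Non-weak links}
The assignment $\powp$ uses powers $P_v$ proportional to $\ell_v^{p\alpha}$. A link
is \emph{non-weak} if $P_v\ge2\beta N\ell_v^\alpha$. As in \cite{HHMW}, we assume
that all links are non-weak, which holds once the constant of proportionality is
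large enough. Then $c_v:=\beta/(1-\beta N\ell_v^\alpha/P_v)$ lies in
$[\beta,2\beta]$.

\header{Affectance}
We always measure affectance under $\powp$. Thus $a_v(v)=0$, and for $w\ne v$,
\[
 a_w(v)=\min\Bigl(1,\ c_v\Bigl(\frac{\ell_w^p\ell_v^{1-p}}{d_{wv}}\Bigr)^{\alpha}\Bigr).
\]
Write $a_S(v)=\sum_{w\in S}a_w(v)$ and $a_v(S)=\sum_{w\in S}a_v(w)$, and let
\[
 b_v(w)=a_v(w)+a_w(v),\qquad
 \hat b_v(S)=\sum_{w\in S:\ \ell_w\ge\ell_v}b_v(w).
\]
We abbreviate $\tr{t}:=\min(1,t)^\alpha$, with $\tr{\infty}=1$. Note that
$\tr{ct}\le c^\alpha\tr{t}$ for $c\ge1$, and that
\begin{equation}
\label{eq:aff}
 a_w(v)\le\gamma\tr{\ell_w^p\ell_v^{1-p}/d_{wv}},
 \qquad\text{where }\gamma:=\max(1,2\beta).
\end{equation}
The bounds \eqref{eq:feas} and \eqref{eq:aff} do not depend on the unit of length.

\header{Fading metrics}
The metric is \emph{fading} if there are constants $C$ and $\delta<\alpha$ such
that, for all $m>0$ and $t\ge1$, every ball of radius $tm$ is covered by at most
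$Ct^\delta$ balls of radius $m$. An example is $\mathbb{R}^k$ with $\alpha>k$.
Bounds for fading metrics may also depend on $C$ and $\delta$.

\section{Structural Properties}
\label{sec:structural}

\begin{defn}[\cite{HHMW}]
The \emph{inductive independence} $I^p_\calQ(L)$ is the maximum of $\hat b_v(S)$
over all $v\in L$ and all $\calQ$-feasible $S\subseteq L$. For $\calQ=\powp$ it is
written $I^p_p(L)$.
\end{defn}

The first theorem compares oblivious power with arbitrary power.

\begin{theorem}
\label{thm:main}
Let $0<p<1$ and let $L$ be a set of non-weak links.
\begin{enumerate}
\item[(a)] In any metric, and for any $0<\eps<1$, every feasible $S\subseteq L$ has
a subset $S'$ with $|S'|\ge(1-\eps)|S|$ such that
$\hat b_v(S')=\BO(\eps^{-1}\log\log\Delta)$ for all $v\in L$.
\item[(b)] In a fading metric, $I^p_\calQ(L)=\BO(\log\log\Delta)$ for every power
assignment $\calQ$.
\end{enumerate}
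\end{theorem}

In \cite{HHMW}, the conclusion of (b) is asserted for every metric. The case $k=0$
of the next proposition refutes this. The case $k=o(n)$ shows that the deletion in
(a) cannot be reduced to a vanishing fraction.

\begin{proposition}
\label{prop:counter}
For all $\alpha,\beta>0$, $0<p<1$ and $n\ge1$, there is a metric space with a set
$L=S\cup\{v\}$ of non-weak links such that $\Delta=4$, $|S|=n$, $S$ is feasible,
and every $S'\subseteq S$ that omits at most $k$ links has
$\hat b_v(S')=\Omega\bigl(\log\frac{n+1}{k+1}\bigr)$.
\end{proposition}

When the set is feasible under $\powp$ itself, nothing has to be deleted.

\begin{theorem}
\label{thm:fixed}
Let $0<p\le1$. In any metric, every set $L$ of non-weak links has
$I^p_p(L)=\BO(1)$.
\end{theorem}

\section{Application: Capacity Approximation}
\label{sec:applications}

We first check that Theorem~\ref{thm:main}(a) gives the capacity theorem in all
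metrics. The algorithm is that of \cite{HM11}, and the counting follows
\cite{K12,HHMW}.

\header{Algorithm}
Start with $R=\emptyset$ and scan the links by non-decreasing length. Add the
current link $w$ to $R$ if $\sum_{v\in R}b_v(w)<1/2$. At the end, output
$X=\{v\in R: a_R(v)<1\}$.

\begin{theorem}
\label{thm:capacity}
Let $0<p<1$. In any metric and for any $\alpha>0$, the set $X$ is $\powp$-feasible
and is an $\BO(\log\log\Delta)$-approximate solution to \textsf{PC-Capacity}.
\end{theorem}

\begin{proof}
For $v\in X$ we have $a_X(v)<1$. No term of this sum is truncated, so the
inequality rearranges to \eqref{eq:sinr} for $\powp$. The acceptance rule gives
$\sum_{v\in R}a_R(v)\le|R|/2$, and hence $|X|\ge|R|/2$.

Let $S$ be a largest feasible set. Take $S'$ from Theorem~\ref{thm:main}(a) with
$\eps=1/2$, and let $B=\max_{v\in L}\hat b_v(S')=\BO(\log\log\Delta)$. Each link of
$S'\setminus R$ was rejected on account of links of $R$ no longer than itself, so
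\[
 \tfrac12|S'\setminus R|\le\sum_{v\in R}\hat b_v(S')\le B|R|.
\]
Therefore $|S|\le2|S'|\le2(2B+1)|R|\le4(2B+1)|X|$.
\end{proof}

\section{Proofs of the Structural Results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Call a set $T$ of links \emph{$K$-sparse} if
\[
 \sum_{w\in T:\ \ell_w\ge m}\tr{\frac{m}{d(o,w)}}\le K
 \qquad\text{for every point $o$ and every $m>0$.}
\]
Both parts of the theorem follow at once from the next two lemmas.

\begin{lemma}
\label{lem:sparse}
Let $S$ be feasible.
\begin{enumerate}
\item[(a)] For $0<\eps<1$, some subset of $S$ of size at least $(1-\eps)|S|$ is
$\bigl(1+3^\alpha/(\eps\beta)\bigr)$-sparse.
\item[(b)] In a fading metric, $S$ is $\BO(1)$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $u,w\in S$, let
\[
 g(u,w)=\Bigl(\frac{\ell_u\ell_w}{d_{uw}d_{wu}}\Bigr)^{\alpha/2}.
\]
This is the geometric mean of the two terms
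$\frac{Q_w}{Q_u}(\ell_u/d_{wu})^\alpha$ and $\frac{Q_u}{Q_w}(\ell_w/d_{uw})^\alpha$
that the pair contributes to the inequalities \eqref{eq:feas}. It is at most their
arithmetic mean, so
\begin{equation}
\label{eq:avg}
 \sum_{u\in T}\ \sum_{w\in T\setminus\{u\}}g(u,w)\le\frac{|T|}{\beta}
 \qquad\text{for every }T\subseteq S.
\end{equation}

Now suppose that $\ell_u,\ell_w\ge m$ and $d(o,u)\le d(o,w)=x$. Some endpoint of
$u$ is within $2x$ of some endpoint of $w$. If these endpoints are both senders or
both receivers, then $d_{uw}$ and $d_{wu}$ are, in some order, at most $\ell_u+2x$
and $\ell_w+2x$. Otherwise they are at most $2x$ and $\ell_u+\ell_w+2x$. In either
case
\[
 d_{uw}d_{wu}\le(\ell_u+2x)(\ell_w+2x)\le\ell_u\ell_w\bigl(3\max(1,x/m)\bigr)^2,
\]
which says that
\begin{equation}
\label{eq:geom}
 \tr{m/d(o,w)}\le3^\alpha g(u,w).
\end{equation}

(a) Keep the links $u\in S$ with
$\sum_{w\in S\setminus\{u\}}g(u,w)\le1/(\eps\beta)$. By \eqref{eq:avg}, at most
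$\eps|S|$ links are lost. Given $o$ and $m$, let $u$ be nearest to $o$ among the
kept links of length at least $m$. In the sum defining sparsity, $u$ contributes at
most $1$, and by \eqref{eq:geom} the other links together contribute at most
$3^\alpha/(\eps\beta)$.

(b) Suppose that $k$ links of $S$, each of length at least $m$, have an endpoint in
one ball of radius $m$. By \eqref{eq:geom}, applied at the center, every pair of
them has $g\ge3^{-\alpha}$. So \eqref{eq:avg} gives $k\le1+3^\alpha/\beta$. By the
covering property, for any $o$ and $j\ge0$, only $\BO(2^{j\delta})$ links of $S$
with length at least $m$ have $d(o,w)\le2^jm$. Grouping the links by the least such
integer $j$ bounds the sum by $\sum_{j\ge0}\BO(2^{j\delta})\,2^{-(j-1)\alpha}=\BO(1)$.
\end{proof}

\begin{lemma}
\label{lem:bands}
Let $0<p<1$. If $T\subseteq L$ is $K$-sparse, then
$\hat b_v(T)=\BO(K\log\log\Delta)$ for all $v\in L$.
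\end{lemma}

\begin{proof}
Take $\ell_v$ as the unit of length, so that the relevant links have lengths in
$[1,\Delta]$. Let $q=\max(p,1-p)<1$, and cut this interval into
$\BO(\log\log\Delta)$ ranges at the points
\[
 1,\quad 2,\quad 2^{1/q},\quad 2^{1/q^2},\quad\ldots
\]
If $\ell_w$ lies in the range that starts at $m$, then $\ell_w\ge m$, while
$\ell_w^p$ and $\ell_w^{1-p}$ are at most $\ell_w^q\le2m$. By \eqref{eq:aff},
\[
 b_v(w)\le\gamma\tr{\frac{2m}{d(s_v,w)}}+\gamma\tr{\frac{2m}{d(r_v,w)}}.
\]
Sparsity at the points $s_v$ and $r_v$ shows that each range contributes at most
$2^{\alpha+1}\gamma K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $S$ be $\powp$-feasible and put $h=3^\alpha/\beta$. Inequality \eqref{eq:feas}
now reads
\begin{equation}
\label{eq:pfeas}
 \sum_{w\in S\setminus\{u\}}
 \Bigl(\frac{3\,\ell_w^p\ell_u^{1-p}}{d_{wu}}\Bigr)^{\alpha}\le h
 \qquad\text{for all }u\in S.
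\end{equation}
In particular, for each $u\in S$, at most $h$ other links $w\in S$ have
$d_{wu}\le3\ell_w^p\ell_u^{1-p}$.

\begin{lemma}
\label{lem:in}
For every point $o$ and every $m>0$,
\[
 \sum_{w\in S:\ \ell_w\ge m}\tr{\frac{\ell_w^p\,m^{1-p}}{d(s_w,o)}}\le2+2h.
\]
\end{lemma}

\begin{proof}
Ignore the links shorter than $m$, and write $y_w=d(s_w,o)$. Let $u$ minimize
$\max(\ell_u,y_u)$, and call the minimum $\rho$.

If $y_w\ge\rho$, then $d_{wu}\le y_w+y_u+\ell_u\le3y_w$. Since $m\le\ell_u$,
inequality \eqref{eq:pfeas} shows that such links contribute at most $1+h$, where
the $1$ allows for $u$ itself.

If $y_w<\rho$, then $\ell_w\ge\rho$. Let $u'$ be a shortest link of this kind. Every
link $w$ of this kind has
$d_{wu'}\le y_w+y_{u'}+\ell_{u'}\le3\ell_{u'}\le3\ell_w^p\ell_{u'}^{1-p}$, so there
are at most $1+h$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $v\in L$. We may assume that $\ell_v=1\le\ell_w$ for all $w\in S$. By
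\eqref{eq:aff} and Lemma~\ref{lem:in} with $o=r_v$ and $m=1$, we have
$a_S(v)=\BO(1)$. For the other direction, put
\[
 x_w=d_{vw},\qquad t_w=\tr{\ell_w^{1-p}/x_w},\qquad
 z_w=\ell_w^{-p\alpha}\tr{\ell_w/x_w}.
\]
Then $a_v(S)\le\gamma\sum_w t_w$. We bound $\sum_w z_w$ first, and then compare the
two sums.

Suppose that $m\le\ell_w<2m$. Then $\ell_w^pm^{1-p}\ge\ell_w/2$ and
$d(s_w,s_v)\le2\max(\ell_w,x_w)$. So $\tr{\ell_w/x_w}$ is at most $4^\alpha$ times
the term of $w$ in Lemma~\ref{lem:in} with $o=s_v$. Taking $m=1,2,4,\ldots$ gives
\[
 \sum_{w\in S}z_w\le4^\alpha(2+2h)\sum_{i\ge0}2^{-ip\alpha}=\BO(1).
\]

If $x_w\ge\ell_w$, then $t_w=z_w$. Number the remaining links $1,2,\ldots$ by
non-decreasing length, and let $k=\lfloor h\rfloor+1$. For $j>k$, inequality
\eqref{eq:pfeas} with $u=j$ shows that some $i\in\{j-k,\ldots,j-1\}$ has
\[
 3\ell_i^p\ell_j^{1-p}<d_{ij}\le\ell_i+x_i+x_j\le2\ell_i^p\ell_j^{1-p}+x_j,
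\]
where the last step uses $x_i<\ell_i\le\ell_j$. Hence
$x_j>\ell_{j-k}^p\ell_j^{1-p}$, and so $t_j\le\ell_{j-k}^{-p\alpha}=z_{j-k}$.
Altogether, $\sum_w t_w\le k+\sum_w z_w=\BO(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

Let $A=8\max(1,\beta)$. Take a link $v=0$ of length $1/4$ and a set
$S=\{1,\ldots,n\}$ of links of length $1$. For $i\ne j$, put each endpoint of link
$i$ at distance $(A\max(i,j))^{1/\alpha}$ from each endpoint of link $j$. The two
longest sides of every triangle are equal, so this is a metric. Scale $\powp$ so
that all links are non-weak.

Give link $j\in S$ the power $Q_j=M/\sqrt j$, with $M$ so large that
$N\le Q_j/(2\beta)$ for all $j\le n$. The interference at $r_j$ from the rest of
$S$ is
\[
 \frac MA\Bigl(\frac1j\sum_{1\le i<j}i^{-1/2}+\sum_{j<i\le n}i^{-3/2}\Bigr)
 \le\frac MA\Bigl(\frac2{\sqrt j}+\frac2{\sqrt j}\Bigr)\le\frac{Q_j}{2\beta}.
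\]
Thus \eqref{eq:sinr} holds, and $S$ is feasible. Under $\powp$, however,
$a_j(v)\ge\beta4^{-\alpha}/(Aj)$. If $S'$ omits at most $k$ links of $S$, then
\[
 \hat b_v(S')\ge\frac{\beta}{4^\alpha A}\sum_{j=k+1}^n\frac1j
 \ge\frac{\beta}{4^\alpha A}\,\ln\frac{n+1}{k+1},
\]
as claimed. \qed

\smallskip
The example also locates the gap in \cite[Section 5.1]{HHMW}. The lemma there on a
single length class bounds the $\powp$-affectance on a member of a set by a
constant, on the grounds that the set is feasible. But the set is only known to be
feasible under $\calQ$. In the example, $a_S(1)=\Omega(\log n)$.

\section{Further Applications}
\label{sec:further}

The applications in \cite{HHMW} that rest on Theorem~\ref{thm:fixed} or
Theorem~\ref{thm:capacity} are unaffected by Proposition~\ref{prop:counter}. These
include the results on distributed scheduling, spectrum auctions and dynamic packet
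scheduling under a fixed assignment $\powp$. The comparisons of distributed and
dynamic scheduling with power-control optima use the bound on $I^p_\calQ(L)$ itself.
Theorem~\ref{thm:main}(b) supplies that bound in fading metrics. We make no claim
about those two comparisons in other metrics.

\end{document}
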